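\documentclass[letterpaper]{amsart}

\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newlist{enumroman}{enumerate}{1}
\setlist[enumroman]{font=\normalfont,label=(\roman*),leftmargin=0.3in}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\let\newterm\emph
\let\shuffle\nabla
\def\kk{\Bbbk}
\def\AW{AW}
\def\hh{\tilde H}
\def\ii{\boldsymbol{i}}
\def\jj{\boldsymbol{j}}
\def\fc#1{\langle#1\rangle}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Szczarba's operators and twisted contractions]{Szczarba's operators and\\the twisted Eilenberg--Zilber contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Franz proved that Szczarba's twisting cochain results from perturbing the opposite Eilenberg--Zilber contraction.
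  We determine the whole perturbed contraction in closed form.
  Its twisted Alexander--Whitney map is given by the operators that define Szczarba's twisted shuffle map.
  The same formulas complete Szczarba's map to a natural contraction of comodules and modules.
  We deduce that the twisted tensor products of Szczarba and Shih are naturally isomorphic.
  Their twisted shuffle maps correspond up to homotopy, but in general not strictly.
\end{abstract}

\maketitle

\section{Introduction}

Consider a simplicial fibre bundle with base~\(B\), fibre~\(F\), structure group~\(G\) and twisting function~\(\tau\), and set \(\sigma=\tau^{-1}\).
There are two classical ways to replace the chains on the total space by a twisted tensor product.
Szczarba~\cite{Szczarba} used certain simplicial operators~\(D_{k,\ii}\) to write down a twisting cochain~\(t\colon C(B)\to C(G)\) and a quasi-isomorphism
\begin{equation}
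  \psi\colon C(B)\otimes_{t}C(F)\to C(B\times_{\tau}F).
\end{equation}
Shih~\cite{Shih} perturbed the Eilenberg--Zilber maps. This gives a differential on \(C(F)\otimes C(B)\) together with three maps forming a contraction of~\(C(F\times_{\tau}B)\) onto that complex. All four are defined by perturbation series.

Confirming computer experiments of Rubio~\cite{Rubio}, Franz~\cite[Thm.~6.2]{Franz1} evaluated one of the four series. If the starting point is the opposite Eilenberg--Zilber contraction \((\AW,\shuffle,\hh)\), then the perturbed differential is the one defined by Szczarba's cochain. Our main result evaluates all of them. The notation is explained in Sections~\ref{sec:prelim} and~\ref{sec:maps}.

\begin{theorem}
  \label{thm:main}
  Let \((\AW^{\tau},\shuffle^{\tau},\hh^{\tau})\) be Shih's perturbation of \((\AW,\shuffle,\hh)\).
  The perturbed differential is given by Szczarba's twisting cochain, and
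  \begin{equation*}
    \AW^{\tau}(y,x)=\sum_{i=0}^{n}\rho\bigl(y(0\dots i),x(0\dots i)\bigr)\otimes x(i\dots n)
  \end{equation*}
  for any \(n\)-simplex \((y,x)\in F\times_{\tau}B\), where
  \begin{equation*}
    \rho(y,x)=\sum_{\ii\in\mathcal S_{n}}(-1)^{|\ii|}\,D_{0,\ii}\,y\cdot D_{1,\ii}\,\sigma(x)\cdots D_{n,\ii}\,\sigma\bigl((\partial_{0})^{n-1}x\bigr).
  \end{equation*}
  Moreover, \(\shuffle^{\tau}(y\otimes x)=y\cdot\lambda(x)\) and \(\hh^{\tau}=K\), where \(\lambda\) and~\(K\) are given by the closed formulas~\eqref{eq:def-maps}.
\end{theorem}

The proof is independent of Franz's theorem and of the characterization of~\(t\) by Morace--Prout\'e~\cite{MoraceProute} on which that theorem rests.

Szczarba's map~\(\psi\) is known to respect the comodule and module structures \cite[Prop.~7.1]{Franz1} and to be comultiplicative \cite[Thm.~1.3]{Franz2}.
In contrast to Shih's map, it has to our knowledge not been shown to be part of a contraction respecting the (co)module structures, compare~\cite[Sec.~10]{Franz2}.
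Exchanging the roles of~\(\rho\) and~\(\lambda\) produces such a contraction.

\begin{theorem}
  \label{thm:szczarba}
  Szczarba's map~\(\psi\) is part of a natural contraction \((f,\psi,h)\) of \(C(B\times_{\tau}F)\) onto \(C(B)\otimes_{t}C(F)\), given by the closed formulas~\eqref{eq:def-f-psi-h}.
  All three maps are morphisms of left \(C(B)\)-comodules and, for \(F=G\), of right \(C(G)\)-modules.
\end{theorem}

The relation between the two twisted tensor products and between their twisted shuffle maps was left open in~\cite[Sec.~7]{Franz1}. We identify \(B\times_{\tau}F\) with \(F\times_{\tau}B\) by swapping the factors.

\begin{theorem}
  \label{thm:compare}
  The map \(J=\AW^{\tau}\psi\colon C(B)\otimes_{t}C(F)\to C(F)\otimes_{t}C(B)\) is a natural isomorphism of complexes, and \(\shuffle^{\tau}J=\psi+d(\hh^{\tau}\psi)\).
  In general there is no map~\(J'\) such that \(\shuffle^{\tau}J'=\psi\).
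\end{theorem}

No connectivity assumptions are needed for these results.

We build on two earlier ideas. The first is that the simplices in Szczarba's cochain form a triangulated cube. This is due to Minichiello--Rivera--Zeinalian \cite{MRZ1,MRZ2}, who use a formula of Hinich; see also~\cite{Franz3}. We enlarge these cubes to products of cubes and simplices.
The second is the Eilenberg--Zilber vector field of Romero--Sergeraert~\cite{RomeroSergeraert}, whose target cells are the model for the special simplices in Section~\ref{sec:shih}.
For trivial~\(\tau\), the closed formula for the homotopy goes back to Rubio and Morace \cite{Rubio,Real}.
In related work, H\"ormann~\cite{Hoermann} derives Szczarba's map on the cobar construction from the Eilenberg--Zilber homotopy, and Cai has constructed variants of~\(t\) and~\(\psi\), see the account in~\cite[Sec.~1]{Franz3}.

Section~\ref{sec:prelim} contains our conventions. The maps \(\rho\),~\(\lambda\) and~\(K\) are introduced in Section~\ref{sec:maps}. The three theorems are then proved in Sections~\ref{sec:shih}, \ref{sec:szczarba} and~\ref{sec:compare}.

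\section{Preliminaries}
\label{sec:prelim}

We work over a commutative ring~\(\kk\ne0\), use the Koszul sign rule and write \(d(f)=d\,f-(-1)^{|f|}f\,d\).
A \newterm{contraction} \((f,g,h)\) of a complex~\(C\) onto a complex~\(C'\) consists of chain maps \(f\colon C\to C'\) and \(g\colon C'\to C\) and a map \(h\colon C\to C\) of degree~\(1\) such that
\begin{equation}
  f\,g=1,\quad g\,f=1+d(h),\quad h\,g=0,\quad f\,h=0,\quad h\,h=0.
\end{equation}
Normalized chains are denoted by~\(C(-)\), the Alexander--Whitney map by~\(\AW\) and the shuffle map by \(\shuffle(a\otimes b)=a\times b\).

\subsection{Simplices and boxes}

We set \([k,n]=\{k,\dots,n\}\) and \([n]=[0,n]\), and we identify posets with their nerves. An \(n\)-simplex in~\(X\) is thus a map \(x\colon[n]\to X\). Its face with vertices \(i,\dots,j\) is \(x(i\dots j)\).
We say that \(x\) \newterm{collapses} \([j,l]\) if it lies in the image of~\(s_{i}\) for all \(j\le i<l\). Equivalently, it factors through the monotone surjection identifying the elements of~\([j,l]\).

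A \newterm{box}~\(P\) is a product of finitely many non-empty finite totally ordered sets.
Its \newterm{fundamental chain}~\(\fc{P}\) is the shuffle product of the top simplices of the factors.
This is the signed sum of the maximal chains in~\(P\), which we call \newterm{paths}. The sign of a path is that of the permutation sorting its steps by factors.
The complex~\(C(P)\) vanishes in degrees above the dimension of~\(P\). Hence \emph{a simplicial map \(P\to X\) annihilates \(\fc{P}\) if it factors through a box of smaller dimension.}

\subsection{Twisted products}

The twisting function \(\tau\colon B_{>0}\to G\) satisfies
\begin{equation}
  \label{eq:tau}
  \begin{aligned}
    \partial_{0}\tau(x)&=\tau(\partial_{0}x)^{-1}\tau(\partial_{1}x), & \partial_{k}\tau(x)&=\tau(\partial_{k+1}x)\quad(k>0),\\
    \tau(s_{0}x)&=1, & s_{k}\tau(x)&=\tau(s_{k+1}x)\quad(k\ge0).
  \end{aligned}
\end{equation}
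We convert between left and right actions by \(y\,g=g^{-1}y\). In \(B\times_{\tau}F\) and \(F\times_{\tau}B\) one has
\begin{equation}
  \partial_{0}(x,y)=(\partial_{0}x,\tau(x)\,\partial_{0}y),
  \qquad
  \partial_{0}(y,x)=(\partial_{0}y\;\sigma(x),\partial_{0}x),
\end{equation}
respectively. All other structure maps act componentwise. Therefore, so does composition with any monotone map that preserves the initial vertex.

Products of chains, written by juxtaposition or with a dot, are induced by the shuffle map and the relevant action.
For a twisting cochain~\(t\), that is, \(d(t)=t\cup t\), the differentials of \(C(B)\otimes_{t}C(F)\) and \(C(F)\otimes_{t}C(B)\) are
\begin{align}
  \label{eq:dt-left}
  d_{t}(x\otimes y)&=d_{\otimes}(x\otimes y)-\sum_{i=0}^{n}(-1)^{i}\,x(0\dots i)\otimes t(x(i\dots n))\,y,\\
  \label{eq:dt-right}
  d_{t}(y\otimes x)&=d_{\otimes}(y\otimes x)+(-1)^{|y|}\sum_{i=0}^{n}y\,t(x(0\dots i))\otimes x(i\dots n)
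\end{align}
for \(x\in B_{n}\). Here \(d_{\otimes}\) is the untwisted differential.

\section{Szczarba's operators and two further maps}
\label{sec:maps}

\subsection{Definitions}

To treat both contractions at once, we fix a right \(G\)-space~\(M\) and a left \(G\)-space~\(N\). Let \(Z=M\times_{\tau}B\times_{\tau}N\) be the twisted product with
\begin{equation}
  \partial_{0}(u,x,w)=\bigl(\partial_{0}u\;\sigma(x),\,\partial_{0}x,\,\tau(x)\,\partial_{0}w\bigr).
\end{equation}
We write \(u\,w\) for the class of \((u,w)\) in \(M\times_{G}N\). The map \(\kappa\colon Z\to M\times_{G}N\), \((u,x,w)\mapsto u\,w\) is simplicial.

Let \(z=(u,x,w)\in Z_{n}\). We define simplices \(u_{k}\), \(w_{k}\) for \(0\le k\le n\) and \(g_{k}\) for \(1\le k\le n\) by
\begin{equation}
  z(k\dots n)=\bigl(u_{k},x(k\dots n),w_{k}\bigr),
  \qquad
  g_{k}=\sigma\bigl(x(k-1\dots n)\bigr),
\end{equation}
and we regard all three as maps with domain~\([k,n]\). On this domain we have
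\begin{equation}
  \label{eq:transition}
  u_{k}=u_{k-1}\,g_{k},\qquad w_{k-1}=g_{k}\,w_{k}.
\end{equation}

For \(0\le k\le n\) let \(P^{n}_{k}\) be the set of pairs \((T,v)\) with \(T\subset[k]\) and \(v\in[k,n]\). We declare \((T,v)\le(T',v')\) if \(T\supset T'\) and \(v\le v'\).
This is the box \([1]^{k+1}\times[k,n]\) of dimension~\(n+1\), the coordinate with index \(i\in[k]\) being \(0\) if and only if \(i\in T\).
Each step of a path either \newterm{removes} an element from~\(T\) or \newterm{increments}~\(v\). For \(0\le i\le k\) we have the monotone map
\begin{equation}
  a_{i}\colon P^{n}_{k}\to[i,n],\qquad a_{i}(T,v)=\min\bigl\{\,s\in T\cup\{v\}\bigm| s\ge i\,\bigr\}.
\end{equation}
Let \(\bar P^{n}_{k}\) be the facet \(0\notin T\) of~\(P^{n}_{k}\). Let \(Q_{n}\) be the facet \(n\in T\) of~\(P^{n}_{n}\), which is the \(n\)-cube of all subsets of~\([n]\) containing~\(n\). For \(n\ge1\), let \(\bar Q_{n}\) be the facet \(0\notin T\) of~\(Q_{n}\).

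Writing \(g_{i}(a_{i})\) for \(g_{i}\circ a_{i}\) and so on, we define simplicial maps
\begin{equation}
  \begin{aligned}
    \Lambda^{z}_{k}&=u(a_{0})\,g_{1}(a_{1})\cdots g_{k}(a_{k})\,w_{k}(v) &&\colon P^{n}_{k}\to M\times_{G}N,\\
    L^{z}_{k}&=g_{1}(a_{1})\cdots g_{k}(a_{k})\,w_{k}(v) &&\colon \bar P^{n}_{k}\to N,\\
    R^{z}&=u(a_{0})\,g_{1}(a_{1})\cdots g_{n}(a_{n}) &&\colon Q_{n}\to M,\\
    \Gamma^{x}&=g_{1}(a_{1})\cdots g_{n}(a_{n}) &&\colon \bar Q_{n}\to G.
  \end{aligned}
\end{equation}
The formulas for \(L^{z}_{k}\) and~\(\Gamma^{x}\) also make sense on~\(P^{n}_{k}\) and~\(Q_{n}\), where they factor through the projection \(T\mapsto T\smallsetminus\{0\}\). We set
\begin{equation}
  \label{eq:def-maps}
  \begin{gathered}
    \rho(z)=R^{z}_{*}\fc{Q_{n}},
    \qquad
    \lambda(z)=\sum_{k=0}^{n}(-1)^{k}\,(L^{z}_{k})_{*}\fc{\bar P^{n}_{k}},\\
    K(z)=\sum_{k=0}^{n}(-1)^{k+1}\,(\Lambda^{z}_{k})_{*}\fc{P^{n}_{k}}
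  \end{gathered}
\end{equation}
and
\begin{equation}
  \label{eq:def-t}
  t(x)=\begin{cases}
    0 & \text{if \(n=0\),}\\
    \Gamma^{x}_{*}\fc{\bar Q_{1}}-1=\sigma(x)-1 & \text{if \(n=1\),}\\
    \Gamma^{x}_{*}\fc{\bar Q_{n}} & \text{if \(n\ge2\).}
  \end{cases}
\end{equation}

Removing \(k\) from~\(T\) while \(v=k\) changes neither \(v\) nor any~\(a_{i}\). A path in \(P^{n}_{k}\) or~\(\bar P^{n}_{k}\) with such a step therefore has a degenerate image. We call the other paths \newterm{admissible}.

\begin{lemma}
  \label{lem:reparam}
  Let \(b\colon[m]\to[n]\), \(r\mapsto b_{r}\) be monotone. Mark the data belonging to \(z'=z\circ b\) with a prime.
  \begin{enumroman}
  \item On \([j,m]\) we have \(u'_{j}=u_{b_{j}}\circ b\) and \(w'_{j}=w_{b_{j}}\circ b\), and for \(j\ge1\) also \(g'_{j}=(g_{b_{j-1}+1}\cdots g_{b_{j}})\circ b\).
  \item On \(P^{m}_{l}\) we have \(g'_{1}(a_{1})\cdots g'_{l}(a_{l})=\prod_{b_{0}<i\le b_{l}}g_{i}\bigl(a_{i}(bT,b_{v})\bigr)\).
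  \item We have \(\Lambda^{z'}_{l}(T,v)=\Lambda^{z}_{b_{l}}(bT,b_{v})\). The analogous identity holds for~\(L\) if \(b_{0}=0\), for~\(R\) if \(b_{m}=n\), and for~\(\Gamma\) if \(b_{0}=0\) and \(b_{m}=n\ge1\).
  \end{enumroman}
\end{lemma}

Here and below, products are ordered by increasing index.

\begin{proof}
  The map \(b\colon[j,m]\to[b_{j},n]\) preserves the initial vertex. This gives the first two identities in~(i).
  The third only involves~\(x\), so we may take \(M=G\) to prove it. It then follows from the first one and~\eqref{eq:transition}.

  Let \(b_{j-1}<i\le b_{j}\), where \(b_{-1}=-1\). Then \(b_{s}\ge i\) if and only if \(s\ge j\), whence \(b(a_{j}(T,v))=a_{i}(bT,b_{v})\).
  Together with~(i) this proves~(ii). For~(iii) one uses in addition the case \(j=0\) and \(u_{b_{0}}=u\,g_{1}\cdots g_{b_{0}}\).
\end{proof}

For a surjection \(b\colon[n+1]\to[n]\), part~(iii) shows that the maps associated to~\(z\circ b\) factor through boxes of smaller dimension. Since also \(\sigma(s_{0}x)=1\), the maps \(\rho\), \(\lambda\), \(K\) and~\(t\) are well-defined on normalized chains.

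\subsection{Szczarba's operators}

We use the indexing of Hess--Tonks \cite[Sec.~1.4]{HessTonks}, see also \cite[Sec.~5]{Franz2}.
Let \(\mathcal S_{n}\) be the set of integer sequences \(\ii=(i_{1},\dots,i_{n})\) with \(0\le i_{s}\le n-s\), and let \(|\ii|=i_{1}+\dots+i_{n}\).
For \(0\le k\le n\), the operator~\(D_{k,\ii}\) takes \((n-k)\)-simplices to \(n\)-simplices. It is the identity for \(n=0\), and for \(\ii=(i_{1},\jj)\) it is
\begin{equation}
  \label{eq:def-D}
  D_{k,\ii}=\begin{cases}
    D'_{k,\jj}\,s_{0}\,\partial_{i_{1}-k} & \text{if \(k<i_{1}\),}\\
    D'_{k,\jj} & \text{if \(k=i_{1}\),}\\
    D'_{k-1,\jj}\,s_{0} & \text{if \(k>i_{1}\).}
  \end{cases}
\end{equation}
The prime denotes the derived operator. If \(D\) is given by the vertex sequence~\(c\), then \(D'\) is given by \((0,c+1)\), and \(D's_{0}\) by \((0,c)\).

To \(\ii\in\mathcal S_{n}\) we associate the path \([n]=T_{0}\supset\dots\supset T_{n}=\{n\}\) in~\(Q_{n}\) whose \(s\)-th step removes the element in position~\(i_{s}\), counted from~\(0\).
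Every path arises exactly once. Its sign is \((-1)^{|\ii|}\) because \(|\ii|\) counts the inversions in the order of removal. The following is a version of the description of Szczarba's operators in~\cite{MRZ2}.

\begin{lemma}
  \label{lem:D}
  The vertex sequence of~\(D_{k,\ii}\) is \((a_{k}(T_{0})-k,\dots,a_{k}(T_{n})-k)\).
\end{lemma}

\begin{proof}
  Let \(\iota\colon[n-1]\to[n]\) be the monotone injection omitting~\(i_{1}\). The path for~\(\ii\) consists of~\([n]\), followed by the image under~\(\iota\) of the path for~\(\jj\).
  We have \(a_{k}([n])=k\). In the three cases of~\eqref{eq:def-D}, the value \(a_{k}(\iota T)\) equals \(\iota(a_{k}(T))\), \(a_{k}(T)+1\) and \(a_{k-1}(T)+1\), respectively. The claim follows by induction.
\end{proof}

Consequently,
\begin{equation}
  \label{eq:rho-D}
  \rho(z)=\sum_{\ii\in\mathcal S_{n}}(-1)^{|\ii|}\,D_{0,\ii}\,u\cdot D_{1,\ii}\,\sigma(x)\cdots D_{n,\ii}\,\sigma\bigl((\partial_{0})^{n-1}x\bigr).
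\end{equation}
Using the shift \(\bar Q_{n}\cong Q_{n-1}\), we similarly get for \(n\ge2\)
\begin{equation}
  t(x)=\sum_{\ii\in\mathcal S_{n-1}}(-1)^{|\ii|}\,D_{0,\ii}\,\sigma(x)\cdots D_{n-1,\ii}\,\sigma\bigl((\partial_{0})^{n-1}x\bigr).
\end{equation}
Hence \eqref{eq:def-t} is Szczarba's twisting cochain, in the sign convention of~\cite{Franz1,Franz2}.

\subsection{Boundary formulas}

We consider \(t\) as a map on~\(C(Z)\) via the projection to~\(B\), and we write
\((\alpha\cup\beta)(z)=\sum_{i}(-1)^{i|\beta|}\,\alpha(z(0\dots i))\,\beta(z(i\dots n))\).
The first of the following identities is essentially Szczarba's.

\begin{proposition}
  \label{prop:boundary}
  We have
  \begin{equation*}
    d(\rho)=-\rho\cup t,\qquad d(\lambda)=t\cup\lambda,\qquad d(K)=\rho\cup\lambda-\kappa_{*}.
  \end{equation*}
\end{proposition}

\begin{proof}
  We start with~\(K\). Denoting facets by their defining conditions, we have
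  \begin{equation}
    d\fc{P^{n}_{k}}=\sum_{i=0}^{k}(-1)^{i}\bigl(\fc{i\notin T}-\fc{i\in T}\bigr)-\sum_{i=k}^{n}(-1)^{i}\fc{v\ne i},
  \end{equation}
  where the last sum is absent for \(k=n\). The facets contribute to~\(dK(z)\) as follows.
  \begin{enumroman}
  \item By Lemma~\ref{lem:reparam}, the map \(\Lambda^{z}_{k}\) restricts to \(\Lambda^{\partial_{i}z}_{k-1}\) on the facet \(i\notin T\) for \(i<k\), and to \(\Lambda^{\partial_{i}z}_{k}\) on the facet \(v\ne i\) for \(i>k\). For fixed~\(i\), these terms add up to \(-(-1)^{i}K(\partial_{i}z)\).
  \item On the facet \(k\notin T\) we have \(a_{k}=v\). For \(k\ge1\), the restriction of~\(\Lambda^{z}_{k}\) to it agrees by~\eqref{eq:transition} with the restriction of~\(\Lambda^{z}_{k-1}\) to the facet \(v\ne k-1\). The two terms have coefficients \(-1\) and~\(+1\), so they cancel. For \(k=0\) we get \(-\kappa(z)\).
  \item The facet \(i\in T\) is \(Q_{i}\times\bar P^{n-i}_{k-i}\). On it, \(a_{j}\) depends only on the first factor if \(j\le i\), and only on the second if \(j>i\). Hence \(\Lambda^{z}_{k}\) restricts to the product of \(R^{z(0\dots i)}\) and \(L^{z(i\dots n)}_{k-i}\). The coefficient is \((-1)^{k-i}\), so these terms add up to \((\rho\cup\lambda)(z)\).
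  \end{enumroman}
  This proves the last identity. For the second one we use
  \begin{equation}
    d\fc{\bar P^{n}_{k}}=-\sum_{i=1}^{k}(-1)^{i}\bigl(\fc{i\notin T}-\fc{i\in T}\bigr)+\sum_{i=k}^{n}(-1)^{i}\fc{v\ne i},
  \end{equation}
  with the same proviso for \(k=n\). Now all terms of type~(ii) cancel, and on the facet \(i\in T\) the map \(L^{z}_{k}\) is the product of \(\Gamma^{x(0\dots i)}\) and \(L^{z(i\dots n)}_{k-i}\). Thus
  \begin{equation}
    d\lambda(z)=\sum_{i=1}^{n}(-1)^{i}\lambda(\partial_{i}z)+\sum_{i=1}^{n}\Gamma^{x(0\dots i)}_{*}\fc{\bar Q_{i}}\cdot\lambda(z(i\dots n)).
  \end{equation}
  The cube~\(Q_{n}\) only has facets of types (i) and~(iii), and they give
  \begin{equation}
    d\rho(z)=\sum_{i=0}^{n-1}(-1)^{i}\rho(\partial_{i}z)-\sum_{i=0}^{n-1}(-1)^{i}\rho(z(0\dots i))\cdot\Gamma^{x(i\dots n)}_{*}\fc{\bar Q_{n-i}}.
  \end{equation}
  We finally substitute~\eqref{eq:def-t}. The extra summand~\(1\) for \(1\)-simplices supplies the missing terms \(\lambda(\partial_{0}z)\) and \((-1)^{n}\rho(\partial_{n}z)\).
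\end{proof}

\section{Shih's contraction}
\label{sec:shih}

\subsection{The perturbation series}

The opposite Eilenberg--Zilber contraction \((\AW,\shuffle,\hh)\) of \(C(F\times B)\) onto \(C(F)\otimes C(B)\) has the homotopy
\begin{equation}
  \label{eq:hh}
  \hh(y,x)=\sum(-1)^{m-1+(\alpha,\beta)}\,\bigl(s_{\beta}\,y(0\dots p,m\dots n),\;s_{m}\,s_{\alpha}\,x(p\dots n)\bigr),
\end{equation}
see \cite[Sec.~4]{Franz1}. The sum extends over all \(0\le p<m\le n\) and all shuffles \(\alpha\sqcup\beta=[m-1]\) with \(|\alpha|=p\). As usual, \(s_{\alpha}=s_{\alpha_{p}}\cdots s_{\alpha_{1}}\) for \(\alpha_{1}<\dots<\alpha_{p}\).
The vertex pairs of a term run from \((0,p)\) to \((p,m)\) by unit steps in one coordinate at a time, jump to \((m,m)\) and then follow the diagonal.

The complexes \(C(F\times_{\tau}B)\) and \(C(F\times B)\) have the same underlying graded module. Let \(\delta\) be the twisted differential minus the untwisted one.
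By the perturbation lemma \cite{Shih,Brown,Gugenheim}, compare \cite[Sec.~6.2]{Franz1}, the series
\begin{equation}
  \label{eq:series}
  \AW^{\tau}=\sum_{r\ge0}\AW(\delta\hh)^{r},\qquad
  \shuffle^{\tau}=\sum_{r\ge0}(\hh\delta)^{r}\,\shuffle,\qquad
  \hh^{\tau}=\sum_{r\ge0}(\hh\delta)^{r}\hh
\end{equation}
are finite on each argument. They form a contraction of \(C(F\times_{\tau}B)\) onto \(C(F)\otimes C(B)\) with the differential
\(d'=d_{\otimes}+\sum_{r\ge0}\AW(\delta\hh)^{r}\delta\,\shuffle\).

We apply Section~\ref{sec:maps} with \(M=F\) and \(N=G\times_{\tau}B\), so that \(M\times_{G}N=F\times_{\tau}B\).
The map \((y,x)\mapsto(y,x,(1,x))\) is a simplicial section of~\(\kappa\), and we restrict \(\rho\), \(\lambda\) and~\(K\) along it.
Then \(w_{k}=(1,x(k\dots n))\), and \(\lambda\) depends only on~\(x\). For an \(n\)-simplex \(z=(y,x)\) and for \(y\otimes x\in C(F)\otimes C(B)\), respectively, we define
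\begin{equation}
  \label{eq:def-A-I}
  A(z)=\sum_{i=0}^{n}\rho(z(0\dots i))\otimes x(i\dots n),
  \qquad
  I(y\otimes x)=y\cdot\lambda(x).
\end{equation}
Let \(d\) denote the twisted differential on \(C(F\times_{\tau}B)\). The right \(C(B)\)-coaction on this complex is a coassociative chain map. Therefore, Proposition~\ref{prop:boundary} and~\eqref{eq:dt-right} give
\begin{equation}
  \label{eq:AIK}
  d_{t}\,A=A\,d,\qquad d\,I=I\,d_{t},\qquad I\,A=1+d\,K+K\,d.
\end{equation}
We are going to show that \((A,I,K)\) is the contraction~\eqref{eq:series}.

\subsection{Special simplices}

Call an \(n\)-simplex \((y,x)\) \newterm{special} if there are \(0\le j<l<n\) such that \(x\) collapses \([0,j]\) and \([l,l+1]\) while \(y\) collapses \([j,l]\).
Let \(U\subset C(F\times_{\tau}B)\) be the span of the special simplices.

\begin{lemma}
  \label{lem:U}
  We have \(\im\hh\subset U\subset\ker\hh\).
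\end{lemma}

\begin{proof}
  Each term in~\eqref{eq:hh} is special: take \(j=\min\beta\), and let \(l\) be the least integer greater than~\(j\) that is not in~\(\beta\).

  Now let \((y,x)\) be special. In each term of~\eqref{eq:hh} we exhibit a step in which one component stays fixed and the other moves within an interval it collapses. The term is then degenerate.
  If \(p>j\), take the step \(j\to j+1\) in~\(y\). If \(p<j\), take the step \(p\to p+1\) in~\(x\).
  If \(p=j\) and \(m>l\), take the step \(l\to l+1\) in~\(x\). If \(p=j\) and \(m\le l\), take the jump \(p\to m\) in~\(y\).
\end{proof}

\begin{lemma}
  \label{lem:rho}
  Let \((y,x)\) be an \(n\)-simplex.
  \begin{enumroman}
  \item If \(x\) collapses \([0,n]\), then \(\rho(y,x)=y\).
  \item Let \(0\le j<l\le n\). Assume that \(x\) collapses \([0,j]\), that \(y\) collapses \([j,l]\), and that either \(l=n\) or \(x\) collapses \([l,l+1]\). Then \(\rho(y,x)=0\).
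  \end{enumroman}
\end{lemma}

\begin{proof}
  In the first case all \(g_{i}\) are~\(1\) by~\eqref{eq:tau}. The only path in~\(Q_{n}\) with non-degenerate image under~\(a_{0}\) removes \(0,1,\dots,n-1\) in this order. It contributes~\(y\).

  In the second case \(g_{1}=\dots=g_{j}=1\). If \(l<n\), then also \(g_{l+1}=1\), and \(g_{i}\) collapses \([l,l+1]\) for \(i\le l\). Consider a path in~\(Q_{n}\).

  Suppose that it removes \(j\) while \(l\) is still present. This step fixes \(a_{i}\) for \(i>j\), and it either fixes~\(a_{0}\) or moves it within~\([j,l]\). So all factors of~\(R^{(y,x)}\) are degenerate at this step.

  Otherwise \(l<n\), and \(l\) is removed before~\(j\). Consider the first step removing \(l\) or~\(l+1\). It fixes~\(a_{0}\) because \(j\) is present, and it fixes \(a_{i}\) for \(i>l+1\). For \(1\le i\le l\) it either fixes~\(a_{i}\) or moves it from~\(l\) to~\(l+1\). Again all factors are degenerate at this step.
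\end{proof}

\begin{lemma}
  \label{lem:A}
  We have \(A(U)=0\) and \(A\,\shuffle=1\).
\end{lemma}

\begin{proof}
  Let \(z=(y,x)\) be special, and consider the \(i\)-th summand of~\(A(z)\). For \(i\le l\) its second factor is degenerate. For \(i>l\) its first factor vanishes by Lemma~\ref{lem:rho}\,(ii).

  Let \(y\in F_{p}\) and \(x\in B_{q}\). A term \((s_{\beta}y,s_{\alpha}x)\) of \(\shuffle(y\otimes x)\) is special if some element of~\(\alpha\) exceeds some element of~\(\beta\): take \(j=\min\beta\) and the least \(l\in\alpha\) with \(l>j\).
  The one remaining term has sign~\(+1\). Its \(B\)-component collapses \([0,p]\), and its \(F\)-component collapses \([p,p+q]\).
  When we apply~\(A\), the summands with \(i<p\) have a degenerate second factor. Those with \(i>p\) vanish by Lemma~\ref{lem:rho}\,(ii) with \(j=p\) and \(l=i\). The summand with \(i=p\) is \(y\otimes x\) by Lemma~\ref{lem:rho}\,(i).
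\end{proof}

\begin{lemma}
  \label{lem:IK}
  The images of \(K\) and \(I-\shuffle\) are contained in~\(U\).
\end{lemma}

\begin{proof}
  A path in~\(P^{n}_{k}\) starts with \(v=k\). Its image under~\(\Lambda^{z}_{k}\) is therefore
  \begin{equation}
    \bigl(y(a_{0})\,g_{1}(a_{1})\cdots g_{k}(a_{k}),\,x(v)\bigr),
  \end{equation}
  evaluated componentwise along the path.
  The second component is degenerate at each removal. The first is degenerate at each increment made while \(k\in T\).
  An admissible path begins with zero or more removals of elements other than~\(k\), continues with one or more increments, and then makes a removal. Its image is thus special.

  The same argument shows that the summands of~\(\lambda(x)\) with \(k\ge1\) are linear combinations of special simplices in \(G\times_{\tau}B\).
  Taking the shuffle product with~\(y\) only inserts steps at which the \(B\)-component is degenerate, so it leads to special simplices in \(F\times_{\tau}B\).
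  The summand with \(k=0\) is \((1,x)\), and \(y\cdot(1,x)=\shuffle(y\otimes x)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Lemmas~\ref{lem:U} and~\ref{lem:A} give \(A\hh=0\) and \(A\shuffle=1\). Hence \(A\hh^{\tau}=0\) and \(A\shuffle^{\tau}=1\) by~\eqref{eq:series}. Using~\eqref{eq:AIK}, we get
  \begin{equation}
    \AW^{\tau}=A\,\shuffle^{\tau}\AW^{\tau}=A+d_{t}\,A\,\hh^{\tau}+A\,\hh^{\tau}d=A.
  \end{equation}
  By~\eqref{eq:rho-D}, this is the claimed formula for~\(\AW^{\tau}\). It follows that \(d'A=A\,d=d_{t}A\), and so \(d'=d_{t}\) because \(A\) is surjective.

  The map~\(\hh^{\tau}\) vanishes on~\(\ker\hh\), which contains \(U\) and \(\im\shuffle\). From Lemmas~\ref{lem:A} and~\ref{lem:IK} we therefore obtain \(\hh^{\tau}I=0\), \(\hh^{\tau}K=0\), \(A\,I=1\) and \(A\,K=0\). Consequently,
  \begin{gather}
    \shuffle^{\tau}=\shuffle^{\tau}A\,I=I+d\,\hh^{\tau}I+\hh^{\tau}I\,d_{t}=I,\\
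    0=\shuffle^{\tau}A\,K=K+\hh^{\tau}d\,K=K+\hh^{\tau}(I\,A-1-K\,d)=K-\hh^{\tau}.
  \end{gather}
  This completes the proof.
\end{proof}

For \(F=G\) the differential~\eqref{eq:dt-right} determines~\(t\), so we recover \cite[Thm.~6.2]{Franz1}.

\begin{example}
  For a \(1\)-simplex \((y,x)\) the theorem gives
  \begin{equation}
    \AW^{\tau}(y,x)=\partial_{1}y\otimes x+y\,s_{0}\sigma(x)\otimes\partial_{0}x,
    \qquad
    \hh^{\tau}(y,x)=(s_{0}y,s_{1}x).
  \end{equation}
  For \(F=G\) and \(x\in B_{2}\) it gives \(\shuffle^{\tau}(1\otimes x)=(1,x)+(s_{0}\sigma(x),s_{1}\partial_{0}x)\).
\end{example}

\section{A contraction for Szczarba's twisted shuffle map}
\label{sec:szczarba}

We now take \(M=B\times_{\tau}G\) and \(N=F\), so that \(M\times_{G}N=B\times_{\tau}F\). We restrict \(\rho\), \(\lambda\) and~\(K\) along the simplicial section \((x,y)\mapsto((x,1),x,y)\) of~\(\kappa\). This time \(\rho\) depends only on~\(x\). Let
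\(\Delta(z)=\sum_{i}x(0\dots i)\otimes z(i\dots n)\)
be the left \(C(B)\)-coaction on \(C(B\times_{\tau}F)\), and set
\begin{equation}
  \label{eq:def-f-psi-h}
  f=(1\otimes\lambda)\,\Delta,\qquad \psi(x\otimes y)=\rho(x)\cdot y,\qquad h=K.
\end{equation}
The operators~\(D_{0,\ii}\) preserve the initial vertex, so \eqref{eq:rho-D} reads
\begin{equation}
  \rho(x)=\sum_{\ii\in\mathcal S_{n}}(-1)^{|\ii|}\,\Bigl(D_{0,\ii}\,x,\;D_{1,\ii}\,\sigma(x)\cdots D_{n,\ii}\,\sigma\bigl((\partial_{0})^{n-1}x\bigr)\Bigr).
\end{equation}
Thus \(\psi\) is Szczarba's twisted shuffle map, compare \cite[Sec.~5.2]{Franz2}. It is a morphism of left \(C(B)\)-comodules and, for \(F=G\), of right \(C(G)\)-modules \cite[Prop.~7.1]{Franz1}.
Proposition~\ref{prop:boundary} and~\eqref{eq:dt-left} give
\begin{equation}
  \label{eq:f-psi-h}
  d_{t}\,f=f\,d,\qquad d\,\psi=\psi\,d_{t},\qquad \psi\,f=1+d(h).
\end{equation}

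\begin{lemma}
  \label{lem:comodule}
  The maps \(f\) and~\(h\) are morphisms of left \(C(B)\)-comodules.
\end{lemma}

\begin{proof}
  For~\(f\) this is the coassociativity of~\(\Delta\). For~\(h\), consider an admissible path in~\(P^{n}_{k}\) and the \(i\)-th summand of~\(\Delta\) applied to its image. The first tensor factor is degenerate unless each of the first \(i\) steps changes~\(a_{0}\).
  As long as \(k\in T\), only the removal of~\(\min T\) does so, and \(k\) is not removed before the first increment. Hence we may assume that \(i\le k\) and that these steps remove \(0,\dots,i-1\) in this order.

  The first tensor factor then is \(x(0\dots i)\). The rest of the path is an arbitrary admissible path, of the same sign, in the face \(T\subset[i,k]\). This face is a copy of~\(P^{n-i}_{k-i}\), on which \(\Lambda^{z}_{k}\) restricts to \(\Lambda^{z(i\dots n)}_{k-i}\) by Lemma~\ref{lem:reparam}. Therefore
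  \begin{equation}
    \Delta\,h(z)=\sum_{i=0}^{n}(-1)^{i}\,x(0\dots i)\otimes h(z(i\dots n))=(1\otimes h)\,\Delta(z),
  \end{equation}
  as claimed.
\end{proof}

\begin{lemma}
  \label{lem:module}
  Let \(Y\) be a simplicial set with trivial \(G\)-action, so that \(B\times_{\tau}(F\times Y)=(B\times_{\tau}F)\times Y\). For \(z\in(B\times_{\tau}F)_{n}\) and \(y\in Y_{q}\) we have
  \begin{equation*}
    h(z\times y)=h(z)\times y,\qquad f(z\times y)=(1\otimes\shuffle)(f(z)\otimes y).
  \end{equation*}
\end{lemma}

\begin{proof}
  The chain \(z\times y\) is the signed sum of the simplices \((z\circ b,y\circ c)\), where \((b,c)\) runs through the paths in \([n]\times[q]\). By Lemma~\ref{lem:reparam}, the map~\(\Lambda_{k}\) of such a simplex is
  \begin{equation}
    (T,v)\mapsto\bigl(\Lambda^{z}_{b_{k}}(bT,b_{v}),\,y(c_{v})\bigr).
  \end{equation}
  It factors through the box \(P^{n}_{b_{k}}\times[c_{k},q]\) of dimension \(n+q+1-c_{k}\). So only paths with \(c_{k}=0\) contribute.
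  For them \(b\) is the identity on~\([k]\), and they correspond to the paths in \([k,n]\times[q]\), with the same signs.
  Their total contribution is \((-1)^{k+1}\) times the image under \(\Lambda^{z}_{k}\times y\) of
  \begin{equation}
    \fc{[1]^{k+1}}\times\fc{[k,n]\times[q]}=\fc{P^{n}_{k}}\times\fc{[q]}.
  \end{equation}
  This proves the claim for~\(h\). Replacing \(P\) and~\(\Lambda\) by \(\bar P\) and~\(L\), we get \(\lambda(z\times y)=\lambda(z)\times y\).
  Finally, \(x(b_{0},\dots,b_{i})\) is degenerate unless \(c_{i}=0\). Hence \(\Delta(z\times y)=(1\otimes\shuffle)(\Delta(z)\otimes y)\), and the claim for~\(f\) follows.
\end{proof}

The remaining contraction identities will hold for dimension reasons, by virtue of the next result.

\begin{lemma}
  \label{lem:iterate}
  Let \((T_{r},v_{r})_{0\le r\le m}\) be an \(m\)-simplex in~\(P^{n}_{k}\) with \(0\in T_{0}\), and let \(z'\) be its image under~\(\Lambda^{z}_{k}\).
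  Set \(b_{r}=a_{0}(T_{r},v_{r})\). For \(0\le l\le m\) and \(k'=\max(k,b_{l})\), the monotone map
  \begin{equation*}
    \theta\colon P^{m}_{l}\to P^{n}_{k'},\qquad (T,r)\mapsto(bT\cup T_{r},\,v_{r})
  \end{equation*}
  satisfies \(L^{z'}_{l}=L^{z}_{k'}\circ\theta\) and \(\Lambda^{z'}_{l}=\Lambda^{z}_{k'}\circ\theta\).
\end{lemma}

\begin{proof}
  The map~\(\theta\) is well-defined because \(v_{r}\ge b_{r}\ge b_{l}\) for \(r\ge l\).
  We mark the data of~\(z'\) with a prime. Since \(b_{0}=0\), we have \(x'=x\circ b\), \(u'=u\circ b\) and \(w'(r)=L^{z}_{k}(T_{r},v_{r})\).

  For \(r\ge l\) we can regard \((T_{r},v_{r})\) as an element of~\(P^{n}_{k'}\). Then \(a_{i}(T_{r},v_{r})\) equals~\(v_{r}\) for \(k<i\le k'\), and it equals~\(b_{r}\) for \(i\le b_{l}\). Using~\eqref{eq:transition}, we obtain the identity
  \begin{equation}
    w'(r)=(g_{1}\cdots g_{b_{l}})(b_{r})\cdot\prod_{b_{l}<i\le k'}g_{i}\bigl(a_{i}(T_{r},v_{r})\bigr)\cdot w_{k'}(v_{r})
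  \end{equation}
  of maps on~\([l,m]\). The \(g'_{j}\) depend only on~\(x'\), so Lemma~\ref{lem:reparam} applies to them. By part~(i), the first factor above is \((g'_{1}\cdots g'_{l})(r)\). By~\eqref{eq:transition}, the rest is \(w'_{l}(r)\). Part~(ii) now gives
  \begin{equation}
    L^{z'}_{l}(T,r)=\prod_{0<i\le b_{l}}g_{i}\bigl(a_{i}(bT,b_{r})\bigr)\cdot\prod_{b_{l}<i\le k'}g_{i}\bigl(a_{i}(T_{r},v_{r})\bigr)\cdot w_{k'}(v_{r}).
  \end{equation}
  We have \(bT\subset[b_{l}]\) and \(\min(T_{r}\cup\{v_{r}\})=b_{r}\ge b_{l}\). Hence \(a_{i}(\theta(T,r))\) equals \(a_{i}(bT,b_{r})\) for \(i\le b_{l}\) and \(a_{i}(T_{r},v_{r})\) for \(i>b_{l}\).
  This proves the first identity. The case \(i=0\) gives \(u'\circ a_{0}=u\circ a_{0}\circ\theta\), and with it the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:szczarba}]
  The maps are natural by construction, and they are comodule maps by Lemma~\ref{lem:comodule}.
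  For \(F=G\), the \(C(G)\)-linearity of \(f\) and~\(h\) follows from Lemma~\ref{lem:module} with \(Y=G\) and naturality with respect to the multiplication \(F\times Y\to F\).
  In view of~\eqref{eq:f-psi-h}, it remains to show \(hh=0\), \(fh=0\), \(h\psi=0\) and \(f\psi=1\).

  Let \(z\) be an \(n\)-simplex and \(z'\) one of the \((n+1)\)-simplices appearing in~\(h(z)\). By Lemma~\ref{lem:iterate}, each \(\Lambda^{z'}_{l}\) factors through a box of dimension~\(n+1\), and each \(L^{z'}_{l}\) through a box of dimension~\(n\). Hence \(h(z')=0\) and \(\lambda(z')=0\). This gives \(hh=0\) and \(fh=(1\otimes\lambda h)\,\Delta=0\).

  Now let \(x\in B_{p}\), \(y\in F_{q}\) and \(n=p+q\), and regard \(y\) as a map on~\([p,n]\).
  Let \(z\) be the \(n\)-simplex with \(B\)-component \(x\circ\min(-,p)\) and \(F\)-component \((g_{1}\cdots g_{p}\,y)\circ\max(-,p)\), where the \(g_{i}\) are those of the \(B\)-component. Then \(w_{p}=y\).
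  As in the proof of Proposition~\ref{prop:boundary}, the chain \(\psi(x\otimes y)\) is the image under~\(\Lambda^{z}_{p}\) of the fundamental chain of the facet \(p\in T\) of~\(P^{n}_{p}\), which is \(Q_{p}\times[p,n]\).

  For a path in this facet, Lemma~\ref{lem:iterate} applies with \(k'=p\), and \(\theta\) takes values in the same facet. Since the facet has dimension~\(n\), we get \(h\psi(x\otimes y)=0\).
  If \(p>0\), then the restriction of~\(L^{z}_{p}\) to the facet factors through \(\bar Q_{p}\times[p,n]\), whence \(\lambda\psi(x\otimes y)=0\).
  If \(p=0\), then \(\psi(x\otimes y)=z\) and all \(g_{i}\) are~\(1\). Each \(L^{z}_{k}\) then factors through~\([k,n]\), whence \(\lambda(z)=y\).
  We have shown \(\lambda\psi=\varepsilon\otimes1\), where \(\varepsilon\) is the augmentation of~\(C(B)\). Because \(\psi\) is a comodule map, we conclude that
  \(f\psi=(1\otimes\lambda\psi)(\Delta_{C(B)}\otimes1)=1\).
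\end{proof}

\section{Comparing the twisted tensor products}
\label{sec:compare}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
  By Theorem~\ref{thm:main}, \(J=A\,\psi\) is a natural chain map, and
  \(\shuffle^{\tau}J=(1+d(\hh^{\tau}))\,\psi=\psi+d(\hh^{\tau}\psi)\).

  We filter all complexes by the skeletons of~\(B\). These filtrations are exhaustive, bounded below and preserved by \(\psi\) and~\(A\).
  Let \(x\in B_{p}\) be non-degenerate and \(y\in F_{q}\). There is only one path in~\(Q_{p}\) along which \(a_{0}\) is surjective. It contributes a term \((x,\gamma)\) to~\(\rho(x)\), where \(\gamma\in G_{p}\) depends only on~\(x\).
  Modulo lower filtration, \(\psi(x\otimes y)\) is therefore the signed sum of the simplices
  \begin{equation}
    \bigl(x\circ b,\;(\gamma\circ b)(y\circ c)\bigr)
  \end{equation}
  over all paths \((b,c)\) in \([p]\times[q]\).

  We apply the formula~\eqref{eq:def-A-I} for~\(A\). The factor \(x(b_{i},\dots,b_{p+q})\) is a non-degenerate simplex of dimension at least~\(p\) only if \(i=q\) and \(b_{q}=0\). This singles out one path, whose sign is \((-1)^{pq}\). By Lemma~\ref{lem:rho}\,(i) we obtain
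  \begin{equation}
    J(x\otimes y)\equiv(-1)^{pq}\,\gamma(0)\,y\otimes x
  \end{equation}
  modulo lower filtration. The vertex \(\gamma(0)\in G_{0}\) acts invertibly on~\(C(F)\). Hence \(J\) induces an isomorphism of the associated graded modules, and so it is an isomorphism.

  For the last claim let \(B\) be the \(2\)-simplex with its boundary collapsed to a point~\(*\), and let \(x\) be the non-degenerate \(2\)-simplex. Let \(F=G\) be the Kan loop group of~\(B\), with the canonical twisting function. Then \(G_{0}=\{1\}\) and \(g=\sigma(x)\ne1\). Writing the \(B\)-component first, we have
  \begin{equation}
    \psi(x\otimes1)=(x,s_{0}g)-(*,s_{1}g).
  \end{equation}
  In degree~\(2\), the module \(C(G)\otimes C(B)\) is spanned by \(1\otimes x\) and \(C_{2}(G)\otimes *\).
  By Theorem~\ref{thm:main}, the only simplex over~\(x\) that occurs in their images under~\(\shuffle^{\tau}\) is \((x,1)\). Thus \(\psi(x\otimes1)\) does not lie in the image of~\(\shuffle^{\tau}\).
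\end{proof}

\end{document}
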